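# The number of character degrees of a finite group of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth of the number of distinct irreducible character degrees of the finite simple groups of Lie type, uniformly in the rank $r$ and the field size $q$. The logarithm of this number is $O(r^{2/3})$, and it has exactly this order when $q$ exceeds a fixed positive power of $r$. For fixed $q$ it equals $r^{2/3}(\log r)^{-1/3}(\log\log r)^{-\theta+o(1)}$, where $\theta\approx0.0359$ comes from a weighted form of the multiplication table problem of Erdős. As an application, in a finite group with $k$ character degrees every composition factor of Lie type has rank at most $(\log k)^{3/2+o(1)}$, and the exponent is best possible.

## 1. Introduction

Let $\mathbf G$ be a simple algebraic group of rank $r$ in characteristic $p$, let $F$ be a Steinberg endomorphism with field parameter $q$, and let $G=\mathbf G^F$. The irreducible characters of $G$ fall into Lusztig series $\mathcal E_s$, indexed by the semisimple classes of the dual group $G^*$. The degrees in $\mathcal E_s$ are read off from the unipotent characters of $C_{G^*}(s)$. We write $\operatorname{cd}(G)$ for the set of all irreducible character degrees of $G$.

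Although $G$ has about $q^r$ irreducible characters, Liebeck and Shalev [LS, Theorem 1.7] showed that $|\operatorname{cd}(G)|$ is bounded in terms of $r$ alone. They used the estimate $|\mathcal E_s|\le|W|^2$, where $W$ is the Weyl group. Bessenrodt and Zalesski [BZ] found the sharp bound for $|\mathcal E_s|$ in classical groups of adjoint type, which has order $5^{r/4}$. Multiplying by the number of types of centralizers gives $|\operatorname{cd}(G)|\le5^{r/4+o(r)}$, and we know of no better bound in the literature. In the other direction, the unipotent characters account for only $\exp(O(\sqrt r))$ degrees. In this paper we find the true rate of growth, which lies strictly between these two.

The difficulty is already visible for $G=GL_n(q)$. If $s$ is diagonal, a character in $\mathcal E_s$ is labelled by a tuple of partitions. Up to a power of $q$, its degree records only the union of their multisets of hook lengths. So one has to measure how much is forgotten when these multisets are merged. For small $q$ most eigenvalues of $s$ must be taken in extension fields, and an eigenvalue of degree $d$ multiplies the corresponding hook lengths $h$ by $d$. Coincidences $dh=d'h'$ then cause a further loss.

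To state the answer, put $I(u)=u\log u-u+1$ for $u>0$ and $I(0)=1$, and define
$$\theta=\tfrac13\min\{I(u)+2I(v):\ u,v\ge0,\ I(u+v)\le I(u)+I(v)\}.\tag{1.1}$$
Numerically $\theta\approx0.0359$. The minimum of $I(u)+I(v)$ over the same set is the constant $0.086\ldots$ of the multiplication table problem [Er, Fo].

**Theorem 1.1.** *Let $G$ be a group $\mathbf G^F$ as above, or a finite simple group of Lie type, with rank $r$ and field parameter $q$. Put $\Delta=2+\log_qr$. For every $\varepsilon>0$ there are constants $c,C>0$, depending only on $\varepsilon$, such that*
$$\frac{c\,r^{2/3}}{\Delta^{1/3}(\log\Delta)^{\theta+\varepsilon}}\le\log|\operatorname{cd}(G)|\le\frac{C\,r^{2/3}}{\Delta^{1/3}(\log\Delta)^{\theta-\varepsilon}}.$$

**Corollary 1.2.** *Let $G$ be as in Theorem 1.1.*

1. *We have $|\operatorname{cd}(G)|\le\exp(Cr^{2/3})$ with $C$ absolute. As $r\to\infty$, we have $|\operatorname{cd}(G)|=\exp(r^{2/3+o(1)})$ uniformly in $q$.*
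2. *If $q\ge r^\eta$ for a fixed $\eta>0$, then $\log|\operatorname{cd}(G)|\asymp_\eta r^{2/3}$.*
3. *If $q$ is fixed and $r\to\infty$, then $\log|\operatorname{cd}(G)|=r^{2/3}(\log r)^{-1/3}(\log\log r)^{-\theta+o(1)}$.*

For simple groups of large rank, the lower bound is attained by characters from a single Lusztig series. We do not obtain an asymptotic constant in (2). In the simplest case the argument gives the following more explicit statement.

**Theorem 1.3.** *We have $|\operatorname{cd}(GL_n(q))|\le\exp(Cn^{2/3})$ with $C$ absolute. If $k=\lfloor(n/4)^{1/3}\rfloor$ and $q\ge k+2$, then $|\operatorname{cd}(GL_n(q))|\ge2^{k^2}/n$.*

Our construction can also be made to produce characters of a simple group that extend to its automorphism group. This gives a result on arbitrary finite groups.

**Theorem 1.4.** *There are absolute constants $c,C>0$ with the following property. Let $\Gamma$ be a finite group with $k$ distinct character degrees, having a composition factor of Lie type of rank $r$ in characteristic $p$. Then*
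$$\log k\ge c\left(\frac r{2+\log_pr}\right)^{2/3},\qquad\text{and hence}\qquad r\le C(\log k)^{3/2}\log\log3k.$$
*The exponent $3/2$ cannot be lowered.*

The usual supply of extendible characters consists of unipotent ones [Ma], and these are too few to give an exponent below $2$.

The proofs run as follows. The hook lengths of a partition are described, apart from a term that carries little information, by the differences of its Frobenius coordinates. Large partitions are few in number, while small ones have few large differences. Balancing these facts gives the exponent $2/3$, and an explicit construction shows that it is attained (Section 3). Section 4 reduces all classical groups to the same counting problem. Section 5 treats the coincidences $dh=d'h'$. There we use Erdős's idea of sorting products by the numbers of their prime factors [Er], and the idea of isolated divisors from the work of Tenenbaum [Te] and Ford [Fo]. The proofs are completed in Section 6. Coincidences between the hook multisets of single partitions were studied earlier in [HC, Cr].

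*Notation.* Logarithms are natural unless a base is shown. Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless indicated otherwise. The rank of a group of Lie type is that of the ambient algebraic group. We write $GL_m(-q)$ for $U_m(q)$, and $m_{p'}$ for the part of $m$ prime to $p$. In every characteristic, $SO$ denotes the identity component of the orthogonal group.

## 2. Preliminaries

### 2.1. Hook polynomials

Let $c_h(\lambda)$ be the number of hooks of length $h$ in a partition $\lambda$. We recall two standard descriptions of it, see [Ol].

A finite set $B$ of positive integers is the set of first-column hook lengths of a unique partition $\lambda$, and
$$|\lambda|\le\sum_{y\in B}y,\qquad c_h(\lambda)=\#\{y\in B:\ y\ge h,\ y-h\notin B\}.\tag{2.1}$$

Next let $B(\lambda)=\{\lambda_j-j+\frac12:j\ge1\}$. Then $c_h(\lambda)$ is the number of $y\in B(\lambda)$ with $y-h\notin B(\lambda)$. Let $Y(\lambda)$ be the symmetric difference of $B(\lambda)$ and the set of negative elements of $\mathbb Z+\frac12$. The numbers $|y|-\frac12$, $y\in Y(\lambda)$, are the Frobenius coordinates of $\lambda$. Hence
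$$\sum_{y\in Y(\lambda)}|y|=|\lambda|,\qquad|Y(\lambda)|\le2\sqrt{|\lambda|}.\tag{2.2}$$

**Lemma 2.1.** *For $h\ge1$ and $Y=Y(\lambda)$ we have*
$$c_h(\lambda)=\#\{y\in Y:|y|>h\}-\sum_{y,y'\in Y,\ y-y'=h}\operatorname{sgn}(yy').$$

*Proof.* The indicator function of $B(\lambda)$ on $\mathbb Z+\frac12$ is $v+f$, where $v$ is the indicator of the negative numbers, and $f(y)=\operatorname{sgn}y$ on $Y$ and $0$ elsewhere. Since $v(y)(1-v(y-h))=0$, we get
$$c_h(\lambda)=\sum_y(v+f)(y)\,(1-v-f)(y-h)=\sum_{y>h}f(y)-\sum_{y<-h}f(y)-\sum_yf(y)f(y-h).\qquad\square$$

A *system* $\sigma$ is a finite family of *components* $(d_i,\zeta_i,\lambda_i)$, where $d_i$ is a positive integer, $\zeta_i=\pm1$, and $\lambda_i$ is a non-empty partition. The *weight* of a component is $d_i|\lambda_i|$, and the weight of $\sigma$ is the sum of these. The *shape* of $\sigma$ is the multiset of triples $(d_i,\zeta_i,|\lambda_i|)$. The *hook polynomial* of $\sigma$ is
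$$\Phi_\sigma(X)=\prod_i\prod_{h\ge1}(X^{d_ih}-\zeta_i^h)^{c_h(\lambda_i)}.$$
For real $D\ge1$, let $N(n,D)$ be the number of distinct hook polynomials of systems of weight at most $n$ in which all $d_i\ge D$.

We call a quantity *negligible* if it is at most $\exp(O(n^{3/5}))$. We shall often use that $m$ has at most $e^{3\sqrt m}$ partitions.

**Lemma 2.2.** *The number of multisets of triples $(d,\zeta,m)$, with $d,m$ positive integers, $\zeta=\pm1$ and $\sum dm\le2n$, is negligible. In particular, so is the number of shapes of weight at most $n$.*

*Proof.* At most $2\sqrt n$ members have $dm>\sqrt n$, and each has at most $8n^2$ possible values. There are $O(\sqrt n\log2n)$ triples with $dm\le\sqrt n$, each of multiplicity at most $2n$. So the number is at most $\exp(O(\sqrt n\log^22n))$. $\square$

A set of systems is called *separated* if all their signs are $+1$ and, for every integer $Q\ge2$, the numbers $\Phi_\sigma(Q)$ are pairwise distinct. When all signs are $+1$ we have $\Phi_\sigma=\prod_x(X^x-1)^{m_\sigma(x)}$, where
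$$m_\sigma(x)=\sum_{i:\ d_i\mid x}c_{x/d_i}(\lambda_i).$$

**Lemma 2.3.** *A set of systems with all signs $+1$ is separated if the functions $m_\sigma$, restricted to $x>6$, are pairwise distinct.*

*Proof.* Let $x>6$ be the largest integer with $m_\sigma(x)\ne m_\tau(x)$. By Zsigmondy's theorem [Zs], some prime divides $Q^x-1$ but no $Q^y-1$ with $0<y<x$. It divides $\Phi_\sigma(Q)$ and $\Phi_\tau(Q)$ to different powers. $\square$

**Lemma 2.4.** *Let the elements of a finite set have positive weights. Suppose that for every $t>0$ at most $Tt+R$ of them have weight at most $t$, where $T,R>0$. Then there are at most $\exp(2\sqrt{Tn}+R)$ subsets of total weight at most $n$.*

*Proof.* For $\tau>0$ the number is at most $e^{\tau n}\prod(1+e^{-\tau w})$, where $w$ runs over the weights of the elements. Also $\sum e^{-\tau w}\le\int_0^\infty\tau e^{-\tau t}(Tt+R)\,dt=T/\tau+R$. Take $\tau=\sqrt{T/n}$. $\square$

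### 2.2. Unipotent characters

The unipotent characters $\psi_\lambda$ of $GL_m(\zeta q)$, $\zeta=\pm1$, are labelled by the partitions of $m$. They satisfy
$$\frac{\psi_\lambda(1)}{|GL_m(\zeta q)|_{p'}}=\frac{q^{a(\lambda)}}{\prod_h(q^h-\zeta^h)^{c_h(\lambda)}},\tag{2.3}$$
where $a(\lambda)$ is an integer between $0$ and $m^2$. A symplectic or special orthogonal group of rank $m$ has $\exp(O(\sqrt m))$ unipotent characters, since these are labelled by symbols. See [Ca, §13.8] or [GM, Ch. 4].

We use the Jordan decomposition of characters in the following form.

**Lemma 2.5.** *Let $\mathbf G$ be simple of rank $r$, let $\chi\in\mathcal E_s$, and put $C=(C_{\mathbf G^*}(s)^0)^F$. Then $\chi(1)=|G^*:C|_{p'}\,\psi(1)/e$ for a unipotent character $\psi$ of $C$ and an integer $e$ with $1\le e\le r+1$.*

*Proof.* By [Lu] (see [DM, 13.23, 13.24]), $\chi(1)=|G^*:C_{G^*}(s)|_{p'}\tilde\psi(1)$, where $\tilde\psi$ is an irreducible character of $C_{G^*}(s)$ lying over a unipotent character $\psi$ of $C$. The group $C_{G^*}(s)/C$ is a $p'$-group of order at most $r+1$, see [MT, 14.20]. By Clifford theory, $\tilde\psi(1)/\psi(1)$ divides this order. $\square$

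For $GL_k(Q)$ the decomposition reads as follows. Let $g$ be semisimple, with eigenvalues forming orbits of lengths $d_i$ and multiplicities $m_i$ under $x\mapsto x^Q$. The characters $\xi\in\mathcal E_g$ correspond to the tuples of partitions $\lambda_i$ of $m_i$, and
$$\xi(1)=Q^a\,\frac{|GL_k(Q)|_{p'}}{\Phi_\sigma(Q)},\qquad\sigma=(d_i,+1,\lambda_i)_i,\tag{2.4}$$
for an integer $a$ with $0\le a\le k^2$. If $\det g=1$, then $\xi$ is trivial on the center. The labelling is compatible with field automorphisms [CS, Theorem 3.1]. In particular, $\xi$ is invariant under these if the eigenvalues $x$ and $x^p$ always carry the same partition.

## 3. Proof of Theorem 1.3

We begin with the construction behind all our lower bounds.

**Lemma 3.1.** *Let $k,K$ be positive integers and let $\mathcal A$ be a set of $k^2$ integers in $(K,2K]$. To every $U\subseteq\mathcal A$ one can attach non-empty partitions $\lambda_1(U),\dots,\lambda_k(U)$, of total size at most $4kK$, so that $U$ is determined by the numbers $\sum_jc_h(\lambda_j(U))$, $h\in\mathcal A$.*

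*Proof.* Cut $\mathcal A$ into $k$ consecutive groups $J_1,\dots,J_k$ of $k$ elements each, and put $z_j=1+\max J_j$. Let $\lambda_j(U)$ have the set of first-column hook lengths
$$\{z_j\}\cup\{z_j-h:\ h\in U\cap J_j\}.$$
We have $\sum_j(z_j-\min J_j)\le K$. So by (2.1) the total size is at most $k(2K+1)+kK\le4kK$.

All elements of the displayed set other than $z_j$ are at most $K$. Hence for $h\in\mathcal A$, formula (2.1) gives
$$\sum_jc_h(\lambda_j(U))=\#\{j:z_j\ge h\}-\mathbf 1_U(h).$$
The first term does not depend on $U$. $\square$

Taking $K=k^2$ and applying Lemma 2.3, we obtain:

**Corollary 3.2.** *For $d\ge1$ and $k\ge3$ there is a separated set of $2^{k^2}$ systems, each having $k$ components, all $d_i=d$, and weight at most $4dk^3$.*

We turn to the upper bound. Let $\sigma$ have weight at most $n$. A *point* of $\sigma$ is a couple $(i,y)$ with $y\in Y(\lambda_i)$, and its *weight* is $d_i|y|$. By (2.2), the points have total weight at most $n$. A *pair* consists of two points $(i,y),(i,y')$ of the same component with $y>y'$, and its *length* is $d_i(y-y')$. Lemma 2.1 gives
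$$\Phi_\sigma=\Phi'_\sigma\prod_{x\ge1}\Psi_x,\qquad\Phi'_\sigma=\prod_{(i,y)}\ \prod_{1\le h<|y|}(X^{d_ih}-\zeta_i^h),\tag{3.1}$$
where $\Psi_x$ is the product of $(X^x-\zeta_i^{y-y'})^{-\operatorname{sgn}(yy')}$ over the pairs of length $x$.

The factor $\Phi'_\sigma$ depends only on the multiset of triples $(d_i,\zeta_i,2|y|)$. By Lemma 2.2, *it takes a negligible number of values*.

**Lemma 3.3.** *Consider a class of systems.*

1. *Let $A$ be a set of at most $k$ positive integers, where $k\ge1$. Suppose that each system has at most $M$ pairs with length in $A$. Then $\prod_{x\in A}\Psi_x$ takes at most $\exp(O(k\log(2+M/k)))$ values.*
2. *Suppose that for all $x>0$ each system has at most $M/x$ pairs of length greater than $x$. If $0<E\le\sqrt M$, then $\prod_{x\le E}\Psi_x$ takes at most $\exp(O(E\log(2M/E^2)))$ values.*

*Proof.* (1) We may assume that $k$ and $M$ are integers. We have $\Psi_x=(X^x-1)^{a_x}(X^x+1)^{b_x}$ with $\sum_{x\in A}(|a_x|+|b_x|)\le M$. The number of such integer vectors is at most
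$$2^{2k}\binom{M+2k}{2k}\le\bigl(2e(1+M/(2k))\bigr)^{2k}.$$

(2) Apply (1) to the integers in $(k/2,k]$ for each $k=2^{-j}E\ge1$, $j\ge0$. The logarithm of the number of values is
$$\ll\sum_j2^{-j}E\log(2+2\cdot4^jM/E^2)\ll E\log(2M/E^2).\qquad\square$$

**Lemma 3.4.** *Consider systems of weight at most $n$ with all $d_i\ge D$, and let $L>0$.*

1. *Those in which every component has weight greater than $L$ have at most $\exp(3n/\sqrt{DL}+O(n^{3/5}))$ hook polynomials.*
2. *If every component has weight at most $L$, then every pair has length at most $L$, and at most $4n\sqrt{L/D}/x$ pairs have length greater than $x$.*

*Proof.* (1) Fix the shape. Since $\sqrt{|\lambda_i|}\le d_i|\lambda_i|/\sqrt{DL}$, the partitions can be chosen in at most $\exp(3n/\sqrt{DL})$ ways. Now use Lemma 2.2.

(2) The first claim follows from (2.2). A pair of length greater than $x$ contains a point of weight greater than $x/2$. There are at most $2n/x$ such points. By (2.2), each lies in at most $2\sqrt{L/D}$ pairs. $\square$

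**Proposition 3.5.** *For all $n,D\ge1$ we have $\log N(n,D)\ll n^{2/3}D^{-1/3}+n^{3/5}$.*

*Proof.* Put $L=n^{2/3}D^{-1/3}$, so that $n/\sqrt{DL}=L$ and $n\sqrt{L/D}=L^2$. Split a system into its components of weight greater than $L$ and the remaining ones. The hook polynomial factors accordingly. For the first factor use Lemma 3.4(1). For the second use (3.1), Lemma 3.4(2), and Lemma 3.3(2) with $M=4L^2$ and $E=L$. $\square$

*Proof of Theorem 1.3.* By (2.4), $|\operatorname{cd}(GL_n(q))|\le(n^2+1)N(n,1)$, which gives the upper bound.

The lower bound is trivial for $k\le2$. Let $k\ge3$ and take $d=1$ in Corollary 3.2. At least $2^{k^2}/n$ of the systems have the same weight $m\le n$. If $m<n$, add to each the component $(1,+1,(n-m))$. As $\mathbb F_q^\times$ has at least $k+1$ elements, all these systems occur in (2.4), and they give distinct degrees. $\square$

## 4. Other classical groups

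In this section $r\ge9$. Thus $\mathbf G$ is classical, and there are no exceptional graph automorphisms.

### 4.1. Centralizers of semisimple elements

**Proposition 4.1.** *Let $G=\mathbf G^F$, $n=r+1$ and $D=\max\{1,\frac1{10}\log_qn\}$. Then*
$$|\operatorname{cd}(G)|\le\exp(O(n^{3/5}))\,N(n,D).$$

*Proof.* Let $\mathbf H$ be the group among $GL_n$, $Sp_{2r}$, $SO_{2r+1}$, $SO_{2r}$ that has the same adjoint quotient as $\mathbf G^*$. Lift the Frobenius endomorphism to $\mathbf H$ and put $H=\mathbf H^F$.

Let $\chi\in\mathcal E_s$. Lift the image of $s$ in the adjoint group to $\hat s\in\mathbf H$, so that $F(\hat s)=z\hat s$ with $z$ central. For $\mathbf H=GL_n$ we may take $z=1$, by Lang's theorem. In the other cases $z=\pm1$. The index and the unipotent degrees in Lemma 2.5 depend only on the images of the algebraic groups in the adjoint quotient (for the degrees see [DM, 13.20]). So we may compute them with $H$ and $C=(C_{\mathbf H}(\hat s)^0)^F$.

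If $\mathbf H=GL_n$, then $C_{\mathbf H}(\hat s)$ has one general linear factor for each eigenvalue $x$. The map $F$ permutes these by $x\mapsto x^q$ or $x\mapsto x^{-q}$.

In the other cases $C_{\mathbf H}(\hat s)^0$ has one general linear factor for each pair $\{x,x^{-1}\}$ of eigenvalues other than $\pm1$, and $F$ permutes these by $x\mapsto zx^q$. There are also at most two symplectic or special orthogonal factors, belonging to the eigenvalues $\pm1$.

Consequently
$$C=C_0\times\prod_iGL_{m_i}(\zeta_iq^{d_i}),\qquad\sum_id_im_i\le n,$$
where the $d_i$ are the lengths of the $F$-orbits. The group $C_0$ is a product of at most two symplectic or special orthogonal groups over $\mathbb F_q$, or is one such group over $\mathbb F_{q^2}$. An eigenvalue in an orbit of length $d$ satisfies $x^{q^d}=\pm x^{\pm1}$, and so lies in $\mathbb F_{q^{2d}}$. Hence at most $q^{2d}$ of the $d_i$ equal $d$.

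By Lemma 2.5 and (2.3),
$$\chi(1)=\frac{q^a\,|H|_{p'}\,\psi_0(1)}{e\,|C_0|_{p'}\,\Phi_\sigma(q)}.$$
Here $\sigma=(d_i,\zeta_i,\lambda_i)_i$ with $|\lambda_i|=m_i$, the integers $a,e$ satisfy $0\le a\le n^2$ and $1\le e\le n$, and $\psi_0$ is a unipotent character of $C_0$. There are $\exp(O(\sqrt n))$ choices for $(a,e,|C_0|,\psi_0(1))$.

At most $2n^{1/5}$ components of $\sigma$ have $d_i<D$. For these, the Cauchy–Schwarz inequality gives $\sum\sqrt{m_i}\le\sqrt2\,n^{3/5}$. Together with Lemma 2.2, this shows that they can be chosen in a negligible number of ways. The other components contribute at most $N(n,D)$ hook polynomials. $\square$

### 4.2. Characters induced from parabolic subgroups

Now let $\mathbf G$ be simply connected, let $S=G/Z(G)$, and let $V$ be the natural module. For even $q$ we regard a simple group of type $B_r$ as being of type $C_r$. Put $Q=q^2$ if $S$ is unitary, and $Q=q$ otherwise.

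**Lemma 4.2.** *Let $3\le k\le r/4$, and let $g\in SL_k(q)$ be semisimple with $xy\ne1$ for all eigenvalues $x,y$ of $g$. To each character $\xi$ in the series $\mathcal E_g$ of $GL_k(Q)$ one can attach $\chi_\xi\in\operatorname{Irr}(S)$ so that the following hold.*

1. *The characters $\chi_\xi$ lie in one Lusztig series of $G$, and $\chi_\xi(1)$ determines $\xi(1)$.*
2. *If $\xi$ is invariant under field automorphisms, then $\chi_\xi$ extends to $\operatorname{Aut}(S)$.*

*Proof.* If $S$ is not linear, let $P$ be the stabilizer in $G$ of a totally singular $k$-space $W$. It induces $PGL_k(Q)$ on the projective space of $W$. If $S$ is linear, let $P$ be the stabilizer of two $k$-spaces $W\le V$ and $W'\le V^*$ that annihilate each other. It induces $PGL_k(q)\times PGL_k(q)$ on the two projective spaces.

As $\det g=1$, we may inflate $\xi$, respectively $\xi\otimes\xi$, to an irreducible character $\xi_P$ of $P$. Put $\chi_\xi=\operatorname{Ind}_P^G\xi_P$. This character is trivial on $Z(G)$. Its degree is $|G:P|\,\xi(1)$, respectively $|G:P|\,\xi(1)^2$.

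(1) The character $\chi_\xi$ is Harish-Chandra induced from a Levi subgroup $\mathbf L^F$ of $P$. The dual group $\mathbf G^*$ is the adjoint quotient of the group $\mathbf H$ in the preceding proof. Its Levi subgroup $\mathbf L^*$ is the image of the block-diagonal subgroup with three blocks, the outer two having size $k$. The restriction of $\xi_P$ to $\mathbf L^F$ lies in the series of the image $s$ of
$$\hat s=\operatorname{diag}(g,\operatorname{Id},g'),$$
where the eigenvalues of $g'$ are the inverses of those of $g$. In the unitary case this uses that $g$ is defined over $\mathbb F_q$.

Suppose that $h\hat sh^{-1}=z\hat s$ with $h\in\mathbf H$ and $z$ scalar. The $1$-eigenspace of $\hat s$ has more than half the total dimension, so $z=1$. No two of the three blocks have a common eigenvalue, so $h$ is block-diagonal. Thus $C_{\mathbf G^*}(s)\le\mathbf L^*$. Under this condition, induction is a bijection from the series of $s$ in $\mathbf L^F$ onto that in $G$ [DM, 13.25]. So $\chi_\xi$ is irreducible and lies in $\mathcal E_s$.

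(2) Every automorphism of $S$ is induced by a semilinear similarity of $V$ or, in the linear case, by a semilinear automorphism or duality [KL, Theorem 2.1.4]. Let $\hat P$ be the stabilizer in $\operatorname{Aut}(S)$ of $W$, respectively of $\{W,W'\}$. As $S$ is transitive on these objects, $\operatorname{Aut}(S)=S\hat P$. Moreover $\hat P\cap S=P/Z(G)$.

The projective action of $P$ extends to a homomorphism from $\hat P$ to $P\Gamma L_k(Q)$, respectively to $P\Gamma L_k(q)\wr C_2$. The invariant character $\xi$ extends to a character $\hat\xi$ of $P\Gamma L_k(Q)$, because the quotient by $PGL_k(Q)$ is cyclic. Further, $\hat\xi\otimes\hat\xi$ extends to the wreath product. So $\xi_P$ extends to $\hat P$. Inducing this extension to $\operatorname{Aut}(S)$ gives an extension of $\chi_\xi$. $\square$

**Proposition 4.3.** *Let $q_0\in\{p,q\}$. Let $\Sigma$ be a separated set of non-empty systems of the same shape and of weight at most $r/4$. Suppose that all $d_i$ are odd and at least $\max\{13,2\log_{q_0}r\}$.*

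1. *If $q_0=q$, then $S$ has $|\Sigma|$ irreducible characters of distinct degrees lying in one Lusztig series of $G$.*
2. *If $q_0=p$ and all $d_i$ are equal, then $S$ has $|\Sigma|$ irreducible characters of distinct degrees that extend to $\operatorname{Aut}(S)$.*

*Proof.* Let $d$ be one of the $d_i$. At least $q_0^{d-1}-2q_0^{d/2}$ elements of $\mathbb F_{q_0^d}$ have degree $d$ and norm $1$ over $\mathbb F_{q_0}$. As $d$ is odd, none of them is conjugate to its inverse. So under conjugation and inversion they form classes of size $2d$, whose number is at least
$$\frac{q_0^{d-1}-2q_0^{d/2}}{2d}\ge q_0^{d/2}\ge r.$$

Let $(d_i,+1,m_i)_i$ be the common shape, and put $k=\sum d_im_i$. Choose such elements $x_i$, of degree $d_i$, in pairwise different classes. Let $g\in SL_k(q_0)$ be semisimple, having each conjugate of $x_i$ as an eigenvalue of multiplicity $m_i$. Then Lemma 4.2 applies to $g$.

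Write $Q=q_0^f$. The number $u=\gcd(d_i,f)$ does not depend on $i$: in case (1) it equals $1$, and in case (2) the $d_i$ are equal. The conjugates of $x_i$ form $u$ orbits of length $d_i/u$ under $x\mapsto x^Q$. For $\sigma\in\Sigma$, let $\xi_\sigma\in\mathcal E_g$ attach the partition $\lambda_i$ to each of these orbits. By (2.4),
$$\xi_\sigma(1)_{p'}=\frac{|GL_k(Q)|_{p'}}{\Phi_\sigma(q_0^{f/u})^u}.$$
These numbers are distinct, since $\Sigma$ is separated. In case (2), each $\xi_\sigma$ is invariant under field automorphisms. Now apply Lemma 4.2. $\square$

## 5. Hook polynomials and the multiplication table

It remains to find the exact dependence on $D$. In this section $p$ denotes an arbitrary prime, and for large $D$ we put
$$\ell=\log D,\qquad\Lambda=\log\ell.$$

Fix a point $(\alpha,\beta)$ at which the minimum in (1.1) is attained; numerically it is close to $(0.61,0.86)$. The point $(\frac12,1)$ satisfies the constraint and $(1,1)$ does not, so $0<\theta<0.06$. Since $I(0)=1$, we have $\alpha,\beta>0$.

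**Lemma 5.1.** *For all $u,v\ge0$ we have $I(v)+\max\{I(u)+I(v),\,I(u+v)\}\ge3\theta$.*

*Proof.* Let $(u,v)$ minimize the left side, and suppose that $I(u+v)>I(u)+I(v)$. Then $(u,v)$ is a local minimum of the convex function $I(v)+I(u+v)$ on the quadrant. So $(u,v)=(0,1)$, where the supposed inequality fails. Hence $(u,v)$ satisfies the constraint in (1.1), and the claim follows. $\square$

### 5.1. The upper bound

**Lemma 5.2.** *Let $D$ be large, $E\ge e^{D/2}$ and $\Pi=\prod_{p\le\sqrt D}p$. Let $Z$ be the set of integers in $(E,E\ell^{1+\theta}]$. There is a subset $A\subseteq Z$ with $|A|\ll\Lambda^4E$ and the following property. For every integer $d\in[D,D\ell]$ and every $x>0$, the integers $h$ with $dh\in Z\setminus A$ and $dh\le x$ lie in*
$$O\bigl(\Lambda^2\ell^{-3\theta}(x/E)\,\Pi\bigr)$$
*residue classes modulo $\Pi$.*

*Proof.* Note that $\Pi\le4^{\sqrt D}$, so $E\ge D\ell\,\Pi$. Let $\omega(m)$ be the number of primes $p\le\sqrt D$ dividing $m$. For an integer $k$ with $0\le k\le3\Lambda$, put
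$$\rho(k)=\ell^{-I(k/\Lambda)}=z^{-k}\ell^{z-1},\qquad z=k/\Lambda,$$
with the convention $0^0=1$.

A multiplicative function $f$ with $0\le f(p^j)\le3$ satisfies
$$\sum_{m\le t}f(m)\ll\frac t{\log t}\exp\Bigl(\sum_{p\le t}\frac{f(p)}p\Bigr),$$
see [HT, Ch. 0]. Hence $\sum_{m\le t}z^{\omega(m)}\ll t\ell^{z-1}$ for $t\ge D$ and $0\le z\le3$. It follows that, for $t\ge D$,
$$\#\{m\le t:\omega(m)=k\}\ll t\rho(k),\qquad\#\{m\le t:\omega(m)>3\Lambda\}\ll t\ell^{2-3\log3}.\tag{5.1}$$

For $d\in[D,D\ell]$ and $h\ge1$, call $(a,b)=(\omega(d),\,\omega(dh)-\omega(d))$ the *type* of $(d,h)$. For fixed $d$, the number $b$ depends only on $h$ modulo $\Pi$. Let $b\le3\Lambda$ and $z=b/\Lambda$. The proportion of residue classes giving this value of $b$ is at most
$$z^{-b}\prod_{p\le\sqrt D,\ p\nmid d}\Bigl(1+\frac{z-1}p\Bigr)\ll\rho(b)\exp\Bigl(\sum_{p\mid d}\frac1p\Bigr)\ll\Lambda\rho(b).\tag{5.2}$$
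The last step uses $d/\varphi(d)\ll\log\log d$.

For $a+b\le3\Lambda$ put $\mu(a,b)=\min\{\rho(a)\rho(b),\,\rho(a+b)\}\le1$. By Lemma 5.1,
$$\mu(a,b)\rho(b)\le\ell^{-3\theta}.\tag{5.3}$$
Let $t\ge E$. By (5.2), and by (5.1) applied to dyadic ranges of $d$, the number of products $dh\le t$ of type $(a,b)$ is
$$\ll\Lambda\rho(b)\,t\sum_{D\le d\le D\ell,\ \omega(d)=a}\frac1d\ll\Lambda^2\rho(a)\rho(b)\,t.$$
By (5.1), the number of distinct such products is also $O(\rho(a+b)t)$. So it is $O(\Lambda^2\mu(a,b)t)$.

Let $A$ consist of those $m\in Z$ for which either $\omega(m)>3\Lambda$, or $m=dh$ for some $(d,h)$ of a type $(a,b)$ with $a+b\le3\Lambda$ and $m\le E/\mu(a,b)$. There are $O(E)$ integers of the first kind, since $3+\theta<3\log3$. Each of the $O(\Lambda^2)$ types gives $O(\Lambda^2E)$ integers of the second kind. Thus $|A|\ll\Lambda^4E$.

Finally, suppose that $dh\in Z\setminus A$ and $dh\le x$. The type of $(d,h)$ then satisfies $a+b\le3\Lambda$ and $\mu(a,b)>E/x$. By (5.3), $\rho(b)<\ell^{-3\theta}x/E$. Sum (5.2) over the $O(\Lambda)$ values of $b$ with this property. $\square$

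**Proposition 5.3.** *For $\varepsilon>0$ and $1\le D\le\log n$ we have*
$$\log N(n,D)\ll_\varepsilon n^{2/3}D^{-1/3}(\log2D)^{-\theta+\varepsilon}.$$

*Proof.* By Proposition 3.5 we may assume that $D$, and hence $n$, is large. Put
$$L=n^{2/3}D^{-1/3},\qquad E=L\ell^{-\theta}.$$
Then $E=n^{2/3-o(1)}\ge e^{D/2}$. We take $Z,A,\Pi$ from Lemma 5.2; note that $\Pi=n^{o(1)}$. We shall show that $\log N(n,D)\ll\Lambda^5E$, which suffices.

By Proposition 3.5, the components with $d_i>D\ell$ contribute $\exp(O(E))$ hook polynomials. By Lemma 3.4(1), so do the components of weight greater than $L\ell$. Hence we need only count systems in which $D\le d_i\le D\ell$ and $d_i|\lambda_i|\le L\ell$ for all $i$. By Lemma 2.2 we may fix the shape, together with a numbering of its members.

By Lemma 3.4(2), every pair has length at most $L\ell=E\ell^{1+\theta}$. Also at most $M/x$ pairs have length greater than $x$, where
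$$M=4L^2\ell^{1/2}\le4E^2\ell.$$
Lemma 3.3(2) shows that $\prod_{x\le E}\Psi_x$ takes $\exp(O(\Lambda E))$ values. At most $4E\ell$ pairs have length in $A$. So Lemma 3.3(1), with $k\asymp\Lambda^4E$, shows that $\prod_{x\in A}\Psi_x$ takes $\exp(O(\Lambda^5E))$ values. By (3.1), it remains to count the values of
$$\prod_{x\in Z\setminus A}\Psi_x.\tag{5.4}$$

Call a point *heavy* if its weight exceeds $E/2$. There are at most $2n/E=n^{1/3+o(1)}$ heavy points, each with $O(n^2)$ possible values. So the number of choices for them is negligible, and we fix them.

Consider a couple $(i,y')$ with $y'\in\mathbb Z+\frac12$ and weight $d_i|y'|\le E/2$. Call it *visible* if there is a heavy point $(i,y)$ with $d_i|y-y'|\in Z\setminus A$. The set of visible couples depends only on the data already fixed. Every pair with length in $Z\setminus A$ consists of two heavy points, or of a heavy point and a visible one. Therefore (5.4) is determined by which visible couples are points of the system.

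We count the visible couples of weight at most $t$ that arise from one heavy point $(i,y)$ of weight $w$. Since $|y'|<|y|$, the integer $h=|y-y'|$ determines $y'$. It lies in an interval of length at most $2t/D$, and $d_ih\le2w$. By Lemma 5.2, the number of these couples is
$$\ll\Lambda^2\ell^{-3\theta}\,\frac wE\Bigl(\frac tD+\Pi\Bigr).$$
The heavy points have total weight at most $n$. So at most $Tt+R$ visible couples have weight at most $t$, where
$$T\ll\frac{\Lambda^2\ell^{-3\theta}n}{ED},\qquad R\ll\frac{\Lambda^2n\Pi}E=n^{1/3+o(1)}.$$
Since $\ell^{-3\theta}n^2/D=E^3$, we have $\sqrt{Tn}\ll\Lambda E$. By Lemma 2.4, (5.4) takes $\exp(O(\Lambda E))$ values. $\square$

### 5.2. The lower bound

**Lemma 5.4.** *Let $\varepsilon>0$, let $D$ be large in terms of $\varepsilon$, and let $K\ge e^{\sqrt D}$ be an integer. There is a set $\mathcal D$ of at least $D\ell^{-I(\alpha)-\varepsilon}$ odd integers in $(D,2D]$ with the following property. For each $d\in\mathcal D$ there are at least $K\ell^{-I(\beta)-\varepsilon}$ integers $h\in(K,2K]$ such that $d$ is the only element of $\mathcal D$ dividing $dh$.*

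*Proof.* Fix an integer $J\ge4$ with $3/J<\varepsilon$, and put $\gamma=1-3/J$. Implied constants may depend on $J$, and $o(1)$ refers to $D\to\infty$.

For $2\le j\le J-2$, let $\mathcal P_j$ be the set of primes with $\ell^{j/J}<\log p\le\ell^{(j+1)/J}$. By Mertens' theorem,
$$w_j:=\sum_{p\in\mathcal P_j}\frac1p=\frac\Lambda J+o(1).$$
Put $a=\lfloor\alpha\Lambda/J\rfloor$ and $b=\lfloor\beta\Lambda/J\rfloor$. Let $\mathcal U$ be the set of products of exactly $a$ distinct primes from each $\mathcal P_j$. Define $\mathcal V$ in the same way with $b$ in place of $a$. All these products are $D^{o(1)}$. Stirling's formula gives
$$W_a:=\prod_j\frac{w_j^a}{a!}=\ell^{\gamma(1-I(\alpha))+o(1)},\qquad W_b:=\prod_j\frac{w_j^b}{b!}=\ell^{\gamma(1-I(\beta))+o(1)}.\tag{5.5}$$

The function $H(x,y)=(x+y)\log(x+y)-x\log x-y\log y$ is homogeneous of degree one and increasing in each variable. It equals $1+I(x+y)-I(x)-I(y)$, so $H(\alpha,\beta)\le1$. Therefore
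$$\binom{a+b}a\le e^{H(a,b)}\le\ell^{1/J}.\tag{5.6}$$

Call $(u,v)\in\mathcal U\times\mathcal V$ *good* if $u,v$ are coprime and no $u'\in\mathcal U\setminus\{u\}$ dividing $uv$ lies in $[u/2,2u]$. We first show that most couples are good.

From each $\mathcal P_j$ draw $a+b$ primes independently, choosing $p$ with probability $1/(pw_j)$. Let $u$ be the product of the first $a$ primes drawn from each set, and $v$ the product of the others. With probability $1-o(1)$ all primes drawn are distinct. In that case, a divisor $u'\ne u$ of $uv$ in $\mathcal U$ comes from a different selection of $a$ draws in each set.

Let $j$ be the largest index at which the selection differs from that of $u$. By (5.6), there are at most $\ell^{(j-1)/J}$ selections with this $j$. For a given selection, fix all draws except one in $\mathcal P_j$ that is used for $u'$ but not for $u$. The condition $u/2\le u'\le2u$ confines this prime to an interval $[t,4t]$. By Chebyshev's estimate, this has probability $O(\ell^{-j/J})$. Summing over the selections and over $j$ gives $O(\ell^{-1/J})$. So $(u,v)$ is good with probability $1-o(1)$.

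The random variables $u$ and $v$ are independent. They take given values in $\mathcal U$ and $\mathcal V$ with probabilities $1/(uW_a)$ and $1/(vW_b)$. Hence there is a set $\mathcal U'\subseteq\mathcal U$ such that
$$\sum_{u\in\mathcal U'}\frac1u\gg W_a,\qquad\sum_{v:\ (u,v)\text{ good}}\frac1v\ge\frac{W_b}2\quad(u\in\mathcal U').\tag{5.7}$$
Put
$$\mathcal D=\{up:\ u\in\mathcal U',\ p\text{ prime},\ D<up\le2D\}.$$
Here $p=D^{1-o(1)}$ lies in no $\mathcal P_j$, so these products are distinct, and they are odd. By (5.5) and (5.7),
$$|\mathcal D|\gg DW_a/\ell=D\ell^{-\gamma I(\alpha)-3/J+o(1)},$$
which is large enough.

Fix $d=up\in\mathcal D$, and fix $v$ with $(u,v)$ good. Let $\Pi_0$ be the product of all primes in the sets $\mathcal P_j$. Then $\Pi_0=\exp(D^{o(1)})$, so $K\ge2D\Pi_0$. Consider the integers $h\in(K,2K]$ with $\gcd(h,\Pi_0)=v$. There are at least $\delta_vK/2$ of them, where
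$$\delta_v=\frac{\varphi(\Pi_0/v)}{\Pi_0}\gg\frac{\ell^{-\gamma}}v.$$
At most $2\delta_vK/p'$ of them are divisible by a given prime $p'\le2D$ not dividing $\Pi_0$.

Suppose that another element $d'=u'p'$ of $\mathcal D$ divides $dh$. Then $u'\mid uv$. If $p'=p$, then $u'\ne u$ and $u'/u=d'/d\in[\frac12,2]$, contrary to goodness. So $p'\mid h$. By (5.6) there are at most $\ell^\gamma$ choices for $u'$. For each of them, the sum of $1/p'$ over $D/u'<p'\le2D/u'$ is $O(1/\ell)$. Thus only $O(\ell^{-3/J}\delta_vK)$ of our integers $h$ are excluded, and at least $\delta_vK/4$ remain.

Summing over $v$ and using (5.7), we obtain
$$\gg K\ell^{-\gamma}W_b=K\ell^{-\gamma I(\beta)+o(1)}$$
integers $h$ with the required property. $\square$

**Proposition 5.5.** *Let $0<\varepsilon<1$, let $D\ge D_0(\varepsilon)$ be large, and let $n\ge\exp(D^{2/3})$. There is a separated set $\Sigma$ of systems of weight at most $n$, with all $d_i$ odd and greater than $D$, such that*
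$$\log|\Sigma|\gg n^{2/3}D^{-1/3}(\log D)^{-\theta-\varepsilon}.$$

*Proof.* Put
$$t=\lceil D\ell^{-I(\alpha)-\varepsilon}\rceil,\quad\eta=\ell^{-I(\beta)-\varepsilon},\quad K=\Bigl\lfloor\Bigl(\frac n{8tD\sqrt\eta}\Bigr)^{2/3}\Bigr\rfloor,\quad k=\lfloor\sqrt{\eta K}\rfloor.$$
Then $K\ge\sqrt n\ge e^{\sqrt D}$. Take $\mathcal D$ from Lemma 5.4 and keep exactly $t$ of its elements. For each $d\in\mathcal D$, choose a set $\mathcal A_d$ of $k^2$ of the integers $h$ provided there.

Given subsets $U_d\subseteq\mathcal A_d$ for all $d\in\mathcal D$, form the system $\sigma$ with components $(d,+1,\lambda_j(U_d))$, using Lemma 3.1. Its weight is at most $t\cdot2D\cdot4kK\le n$. For $h\in\mathcal A_d$, no other element of $\mathcal D$ divides $dh$, so
$$m_\sigma(dh)=\sum_jc_h(\lambda_j(U_d)).$$
These numbers determine all the sets $U_d$. By Lemma 2.3, we obtain a separated set of $2^{tk^2}$ systems. Finally, since $I(\alpha)+2I(\beta)=3\theta$,
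$$tk^2\gg t\eta K\gg n^{2/3}D^{-2/3}(t\eta^2)^{1/3}\ge n^{2/3}D^{-1/3}\ell^{-\theta-\varepsilon}.\qquad\square$$

## 6. Proof of the main results

*Proof of Theorem 1.1.* We may assume that $\varepsilon<1$. If $r$ is bounded, then $\Delta$ is bounded, $|\operatorname{cd}(G)|\ge2$, and $|\operatorname{cd}(G)|$ is bounded. The last fact is the result of [LS] quoted above; for any isogeny type it follows from Lemma 2.5, as there are only finitely many types of centralizers. So we may assume that $r$ is large in terms of $\varepsilon$.

For $G=\mathbf G^F$, the upper bound follows from Propositions 4.1 and 5.3, because the number $D$ in Proposition 4.1 satisfies $D\le\log(r+1)$ and $D\asymp\Delta$. A simple group $S$ of rank $r$ is a quotient of such a group, so the bound holds for $S$ too.

For the lower bound, apply Proposition 5.5 with
$$n=\lfloor r/4\rfloor,\qquad D=\max\{D_0(\varepsilon),\,13,\,2\log_qr\}\asymp_\varepsilon\Delta.$$
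The condition $n\ge\exp(D^{2/3})$ holds for large $r$. By Lemma 2.2, we may pass to systems of a single shape at a cost of $O(r^{3/5})$ in $\log|\Sigma|$. This is of smaller order than the main term. Proposition 4.3(1) now gives the lower bound for $S$, within one Lusztig series.

A group $G=\mathbf G^F$ of any isogeny type has a normal subgroup of index at most $r+1$ with quotient $S$, namely the image of the simply connected group [MT, §24.2]. By Clifford theory, every degree of $S$ is a degree of $G$ divided by a positive integer at most $r+1$. Hence $|\operatorname{cd}(G)|\ge|\operatorname{cd}(S)|/(r+1)$, and the lower bound for $G$ follows. $\square$

Corollary 1.2 is immediate, since $2\le\Delta\le2+\log_2r$.

*Proof of Theorem 1.4.* As $\Gamma$ has at least two character degrees, we may assume that $r$ is large. Let $S$ be the given composition factor, and let $d$ be the least odd integer with $d\ge\max\{13,2\log_pr\}$.

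Apply Corollary 3.2 with $\lfloor(r/(16d))^{1/3}\rfloor$ components, so that the weights are at most $r/4$. Pass to a single shape by Lemma 2.2. By Proposition 4.3(2), $S$ has at least $\exp(c'(r/d)^{2/3})$ irreducible characters $\chi$ of distinct degrees that extend to $\operatorname{Aut}(S)$, where $c'>0$ is absolute.

Some quotient of $\Gamma$ has a minimal normal subgroup $S^t$. For each such $\chi$, the character $\chi\otimes\dots\otimes\chi$ of $S^t$ extends to this quotient [BCLP, Lemma 5]. So the distinct numbers $\chi(1)^t$ all belong to $\operatorname{cd}(\Gamma)$. This proves the first inequality. It gives $r/\log r\ll(\log k)^{3/2}$, and the second inequality follows.

By Corollary 1.2(1), every simple group of Lie type with $k$ character degrees has rank $r\gg(\log k)^{3/2}$, and $k\to\infty$ with $r$. So the exponent is best possible. $\square$
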